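\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Young diagrams with the most chains]{Limit shapes of the Young diagrams with the most chains of subdiagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corwin and Parekh proved that, for fixed $k$, the partitions of $n$ with the most $k$-chains of subpartitions approach Vershik's curve. They speculated that a crossover to the Logan--Shepp--Vershik--Kerov curve occurs for $k$ of order $\sqrt n$. We prove this, and find the limit shape in every regime. If $k/\sqrt n\to\al\in[0,\infty]$, the maximizing diagrams converge to a curve $\omega_\al$. These curves are pairwise distinct and form a continuous path between the two classical ones. For $0<\al<\infty$ the curve is a bounded, strictly convex analytic arc. We obtain it as the envelope of a family of lines, given by one linear boundary value problem in an explicit domain. The same problem determines the growth rate of the number of chains.
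\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two curves dominate the asymptotic theory of Young diagrams. After rescaling by $\sqrt n$, a uniformly random partition of $n$ is close to Vershik's curve $e^{-cx}+e^{-cy}=1$, with $c=\pi/\sqrt6$ \cite{Ve}. The partitions with the most standard tableaux are instead close to the curve of Logan and Shepp and of Vershik and Kerov (LSVK) \cite{LS,VK}. When $x+y$ is written as a function of $\xi=x-y$, the two curves are
\begin{equation}\label{classical}
\omega_0(\xi)=\frac2c\log\Big(2\cosh\frac{c\xi}2\Big),\qquad
\omega_\infty(\xi)=\frac2\pi\Big(\xi\arcsin\frac\xi2+\sqrt{4-\xi^2}\Big),
\end{equation}
the second being continued by $|\xi|$ for $|\xi|\ge2$.

Both curves solve extremal problems for chains in Young's lattice. Let $\Omega(\lambda,k)$ count the chains of partitions $\mu^1\subseteq\dots\subseteq\mu^k\subseteq\lambda$, or equivalently the plane partitions of shape $\lambda$ with entries in $\{0,\dots,k\}$, and put
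$$M(n,k)=\max_{\lambda\vdash n}\Omega(\lambda,k).$$
Answering a question of Stanley, Corwin and Parekh \cite{CP} showed that for fixed $k$ one has $\log M(n,k)\sim 2ck\sqrt n$, and that the maximizers converge to $\omega_0$. Standard tableaux are the chains of greatest length, and they lead to $\omega_\infty$. Corwin and Parekh therefore asked for an interpolation between the two curves. They expected $\omega_0$ to persist for $k=o(\sqrt n)$, speculated that the crossover takes place for $k$ proportional to $\sqrt n$, and pointed out that this regime is a problem about rhombus tilings. Their proof does not cover growing $k$. For other recent work on counting these chains, see \cite{Sn}.

Large rhombus tilings of a given domain are governed by the variational principle of Cohn, Kenyon and Propp \cite{CKP}. Its solutions are described by the complex Burgers equation of Kenyon and Okounkov \cite{KO}, or by the tangent plane method of Kenyon and Prause \cite{KP}. Tilings with a free condition along a fixed straight side were studied in \cite{DR,Pa}. In the present problem the domain itself is the unknown, as in the free boundary problems of Alt and Caffarelli \cite{AC}.

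Here we answer the question for all $k$. We show that the maximizers converge to a curve $\omega_\al$ whenever $k/\sqrt n\to\al\in[0,\infty]$, and that $\al\mapsto\omega_\al$ is continuous and injective, with endpoints \eqref{classical} (Theorem~\ref{mainthm}). For $0<\al<\infty$, the curve is the envelope of the lines
\begin{equation}\label{lines}
\theta_1(z)\,(x+\al)+\theta_2(z)\,(y+\al)=\pi\al\,F(z),\qquad z\in\Gamma .
\end{equation}
In this formula $\theta_1,\theta_2$ are the angles at $0$ and $1$ of the triangle with vertices $0,1,z$, and $\Gamma$ is a level line of the explicit function \eqref{Pdef} in the upper half-plane. The function $F$ is harmonic below $\Gamma$ and equals $1$ on the real axis, and $F/(\theta_1+\theta_2)$ has zero normal derivative on $\Gamma$. There are two main difficulties.
\begin{itemize}
\item Tangent planes produce a parametrized surface, which could fold or have cusps. As we have no closed formula for $F$, we exclude this by counting sign components of harmonic functions, in the manner of Rad\'o's classical argument for minimal surfaces.
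\item The surface must be compared with surfaces over all other domains, including unbounded ones. We do so by an exact identity for the loss of entropy, which also penalizes area outside the support of the candidate.
\end{itemize}

We proceed in the following order.

Section~\ref{prelimsec} translates chains into height functions and recalls the variational principle.

In Section~\ref{curvesec} we solve the boundary value problem for $F$ and construct the envelope.

Section~\ref{critsec} proves that the envelope is optimal, which settles the case of $k$ proportional to $\sqrt n$. The cases $k\ll\sqrt n$ and $k\gg\sqrt n$ are treated in Section~\ref{extremesec} by direct counting.

In Section~\ref{crosssec} we compute an invariant of the curves at their endpoints, which tells them apart, and assemble the main theorem. Section~\ref{conclusec} lists some remaining questions.

\section{Preliminaries}\label{prelimsec}

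\subsection{Diagrams and profiles}

We draw Young diagrams in the quadrant $x,y\ge0$, with unit cells and rows parallel to the $x$ axis. A \emph{profile} is a $1$-Lipschitz function $\omega$ on $\R$ with $\omega(\xi)\ge|\xi|$. Its diagram $\{x,y\ge0:\ x+y<\omega(x-y)\}$ has area
$$\cA(\omega)=\frac12\int_\R(\omega(\xi)-|\xi|)\,d\xi .$$
Since $\omega(\xi)\le\sqrt{\xi^2+4\cA(\omega)}$, the profiles of area at most a given number form a compact set for the uniform norm. Convergence of profiles always refers to this norm. For $\lambda\vdash n$, we write $\bar\omega_\lambda$ for the profile of its diagram scaled by $1/\sqrt n$.

Let $n\to\infty$ along any sequence, with $k=k(n)\ge1$. We call a sequence of partitions $\lambda\vdash n$ \emph{near-maximal} if
\begin{equation}\label{nearmax}
\log\Omega(\lambda,k)=\log M(n,k)-o\big(\min(k\sqrt n,\,n)\big).
\end{equation}
Note that $M(n,k)$ is nondecreasing in both arguments.

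\subsection{Tiling formulation}

Height functions will live on a plane with coordinates $(a,b)$, where we also use $\xi=a-b$ and $v=a+b$. Let
$$\Delta=\{(\rho_1,\rho_2):\ \rho_1,\rho_2\ge0,\ \rho_1+\rho_2\le1\},\qquad \tau_\emptyset(a,b)=\max(0,\min(a,b,1)).$$
For an integer $R\ge1$, let $\cT_R$ be the set of Lipschitz functions $\tau:\R^2\to[0,1]$ with $\nabla\tau=(\tau_a,\tau_b)\in\Delta$ almost everywhere, which equal $\tau_\emptyset$ outside the hexagon
$$0\le a,b\le R+1,\qquad |a-b|\le R .$$
It is compact for the uniform norm. Put $\cT=\bigcup_R\cT_R$.

Every $\tau\in\cT$ is nondecreasing in $a$ and $b$. It satisfies $\tau\le\tau_\emptyset$ and $\tau(a+s,b+s)\le\tau(a,b)+s$ for $s\ge0$. It follows that
$$\{\tau=1\}=\{v\ge\omega_\tau(\xi)+2\}$$
for a profile $\omega_\tau$, and that $\tau\in\cT_R$ exactly when the diagram of $\omega_\tau$ lies in $[0,R]^2$. We write $\cA(\tau)=\cA(\omega_\tau)$. This is the area of $\{\tau<1\}\cap\{a,b\ge1\}$, so it is lower semicontinuous in $\tau$.

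Conversely, let $h(\cdot,t)$, $0<t\le1$, be profiles with bounded diagrams, nondecreasing and left continuous in $t$. They define a function $\tau\in\cT$, with $\omega_\tau=h(\cdot,1)$, by
\begin{equation}\label{levels}
\tau\ge t\iff v\ge h(\xi,t)+2t .
\end{equation}
The \emph{height function} of a chain $\mu^1\subseteq\dots\subseteq\mu^k$ is obtained by taking for $h(\cdot,t)$ the profile of $\mu^{\lceil kt\rceil}$ scaled by $1/k$. The chains inside the $Rk\times Rk$ square are the plane partitions in an $Rk\times Rk\times k$ box, and $\tau$ is the rescaled height function of the corresponding rhombus tiling of a hexagon.

With $\Lambda(\theta)=-\int_0^\theta\log(2\sin s)\,ds$, the entropy is
$$\cE(\tau)=\iint\sigma(\nabla\tau)\,da\,db,\qquad
\sigma(\rho)=\frac1\pi\Big(\Lambda(\pi\rho_1)+\Lambda(\pi\rho_2)+\Lambda(\pi-\pi\rho_1-\pi\rho_2)\Big).$$
The function $\sigma$ is continuous on $\Delta$, vanishes on its boundary, and has negative definite Hessian in its interior. We use the variational principle in the following form. It is proved in \cite{CKP} for dominoes, and in \cite[Lectures 5 and 23]{Go} for rhombi.

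\begin{thm}[\cite{CKP,Go}]\label{ckp}
The functional $\cE$ is upper semicontinuous on $\cT_R$. For $\tau\in\cT_R$, let $N_k(\tau,\delta)$ count the $k$-chains in the $Rk\times Rk$ square whose height function is within uniform distance $\delta$ of $\tau$. Then
$$\lim_{\delta\to0}\liminf_{k\to\infty}\frac{\log N_k(\tau,\delta)}{k^2}
=\lim_{\delta\to0}\limsup_{k\to\infty}\frac{\log N_k(\tau,\delta)}{k^2}=\cE(\tau).$$
\end{thm}

\subsection{The complex slope}

We parametrize slopes by the upper half-plane $\HH$, as in \cite{KO}. For $z\in\overline\HH\setminus\{0,1\}$ put
$$\theta_1=\arg z,\quad \theta_2=-\arg(1-z),\quad \theta=\theta_1+\theta_2,\quad \ell_1=\log|1-z|,\quad \ell_2=\log|z|,$$
with $\theta_1,\theta_2\in[0,\pi]$. The map $\rho(z)=(\theta_1,\theta_2)/\pi$ is an analytic diffeomorphism from $\HH$ onto the interior of $\Delta$. Define
\begin{equation}\label{Pdef}
P(z)=\frac1\pi\Big(\Lambda(\theta_1)+\Lambda(\theta_2)+\Lambda(\pi-\theta)+\theta_1\ell_1+\theta_2\ell_2\Big).
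\end{equation}
This function extends continuously to $\overline\HH$, and equals $\max(0,\ell_1,\ell_2)$ on $\R$.

\begin{lemma}\label{tangentlem}
For $z\in\overline\HH\setminus[0,1]$ and $\rho\in\Delta$,
\begin{equation}\label{tangent}
\sigma(\rho)\le P(z)-\rho_1\ell_1(z)-\rho_2\ell_2(z),
\end{equation}
with equality if and only if $\rho=\rho(z)$. Moreover, on $\HH$,
\begin{equation}\label{dP}
\pi\,dP=\theta_1\,d\ell_1+\theta_2\,d\ell_2 .
\end{equation}
\end{lemma}
\begin{proof}
For $z\in\HH$ the law of sines gives $\nabla\sigma(\rho(z))=-(\ell_1,\ell_2)$. This implies \eqref{dP}, and the first claim follows from strict concavity. The inequality extends to real $z>1$ by continuity. There the set of equality is convex and contains the vertex $(0,1)$, so by strict concavity it has no point interior to $\Delta$. On $\partial\Delta$ we have $\sigma=0$, and $\ell_2>\max(0,\ell_1)$ leaves only that vertex. The case $z<0$ is symmetric.
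\end{proof}

For $\beta>0$ let
$$D=D_\beta=\{z\in\HH:P(z)<\beta\},\qquad \Gamma=\Gamma_\beta=\{z\in\HH:P(z)=\beta\},$$
and let $\partial_\nu$ denote the outward normal derivative on $\Gamma$.

\begin{lemma}\label{domainlem}
The set $D$ is a Jordan domain, bounded by $[1-e^\beta,e^\beta]$ and $\Gamma$. The closed arc $\overline\Gamma$ is analytic and meets $\R$ orthogonally. The ratio $q=\theta_1/\theta$ is an analytic coordinate on $\Gamma$, running from $0$ at $e^\beta$ to $1$ at $1-e^\beta$, and $\partial_\nu q=0$. The function $\kappa=\partial_\nu\theta/\theta$ is analytic on $\overline\Gamma$, positive on $\Gamma$, and zero at the two ends.
\end{lemma}
\begin{proof}
Use coordinates $(q,s)\in(0,1)^2$ on $\HH$, where $\rho(z)=s\,(q,1-q)$. As $P=\sigma-\rho\cdot\nabla\sigma$ and the Hessian of $\sigma$ is negative definite, $\partial_sP>0$. For fixed $q$, the point $z$ tends to $(0,1)$ as $s\to0$ and to infinity as $s\to1$. Since $P\ge\log|z|$ by \eqref{tangent}, $P$ increases from $0$ to $\infty$. Thus $\Gamma$ is an analytic graph over $q$, and $D$ is the bounded region below it. As $q\to0$ or $1$, the point of $\Gamma$ must tend to $e^\beta$ or $1-e^\beta$ respectively.

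By \eqref{dP}, $P$ continues analytically across $\R$ near these two points, where its gradient is horizontal and nonzero. This gives the claims about $\overline\Gamma$. The conjugate differentials of $d\ell_1$ and $d\ell_2$ are $-d\theta_2$ and $d\theta_1$. So that of $\pi\,dP$ is $\theta_2d\theta_1-\theta_1d\theta_2=\theta^2dq$, and the curves of constant $q$ are normal to $\Gamma$. Hence $\partial_\nu q=0$ and $\partial_\nu\theta>0$. Finally $\theta=\pi$ on $\R\setminus[0,1]$, so $\kappa$ vanishes at the ends.
\end{proof}

\section{Construction of the curves}\label{curvesec}

In this section $\beta>0$ and a H\"older exponent $\gamma\in(0,1)$ are fixed. We set $\cR=\partial_\nu-\kappa$ on $\Gamma$. Lemma~\ref{domainlem} says that
\begin{equation}\label{Rtheta}
\cR\theta_1=\cR\theta_2=0 .
\end{equation}
All our harmonic functions are bounded, so the boundary points $0$ and $1$ may be ignored in the maximum principle.

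\subsection{The boundary value problem}

\begin{thm}\label{bvp}
There is a unique $F=F_\beta\in C^1(\overline D)$, harmonic in $D$, such that
\begin{equation}\label{Fproblem}
F=1\ \text{ on }[1-e^\beta,e^\beta],\qquad \partial_\nu(F/\theta)=0\ \text{ on }\Gamma .
\end{equation}
It satisfies $F\ge1$ and $F(1-\bar z)=F(z)$. Moreover $\pi(F-1)=\im g$, where $g$ is holomorphic in the double $\widehat D$ of $D$ across $\R$, real on $\R$, and of class $C^{2,\gamma}$ up to the boundary. The function $g$ continues analytically across $\Gamma$.
\end{thm}
\begin{proof}
In terms of $G=\pi(F-1)$, the conditions are $G=0$ on $\R$ and $\cR G=\pi\kappa$.

We first show that a harmonic $G\in C^1(\overline D)$ with $G=0$ on $\R$ and $\cR G\ge0$ is nonnegative. On $D$ we have $|G|=O(\im z)$ and $\im z=O(\theta)$. So there is a least $m\ge0$ with $V=G+m\theta\ge0$. Suppose $m>0$. Then $V=\pi m$ at the ends of $\Gamma$. A zero of $V$ on $\Gamma$ would have $\partial_\nu V<0$ by Hopf's lemma, contradicting $\cR V\ge0$. Hence $V\ge\delta\im z$ on $\partial D$ for some $\delta>0$, and so in $D$. This gives $V\ge-\delta'G$ for some $\delta'>0$, that is $G+m\theta/(1+\delta')\ge0$, against the choice of $m$. Uniqueness, symmetry and $F\ge1$ follow.

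For existence, note that $\partial\widehat D$ is of class $C^{2,1}$ by Lemma~\ref{domainlem}. Let $\varphi$ map the unit disc conformally onto $\widehat D$, commuting with conjugation, with $\varphi(1)=e^\beta$. By the Kellogg--Warschawski theorem \cite[Section 3.3]{Po}, $\varphi$ is $C^{2,\gamma}$ on the closed disc and $\varphi'\ne0$ there. The function
$$\tilde\kappa(s)=\kappa(\varphi(e^{is}))\,|\varphi'(e^{is})|,\qquad 0\le s\le\pi,$$
is $C^{1,\gamma}$ and vanishes at $0$ and $\pi$. The boundary values $u(s)=G(\varphi(e^{is}))$ must solve
$$u=\mathcal N\big(\tilde\kappa\,(u+\pi)\big),\qquad \mathcal N(\sin js)=\frac{\sin js}{j}.$$
By Privalov's theorem on conjugate functions, $\mathcal N$ maps odd periodic $C^{i,\gamma}$ functions to $C^{i+1,\gamma}$. So $u\mapsto\mathcal N(\tilde\kappa u)$ is compact on the $C^{0,\gamma}$ functions vanishing at $0$ and $\pi$, and all solutions are $C^{1,\gamma}$. The homogeneous equation has only the zero solution by the first part, and the Fredholm alternative provides $u$. The odd extension of $\tilde\kappa(u+\pi)$ is then $C^{1,\gamma}$, so $u$ and $g$ are $C^{2,\gamma}$. Lastly, a harmonic function satisfying a Robin condition with analytic coefficients on an analytic arc continues across that arc \cite{Le}.
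\end{proof}

\subsection{Sign components}

For real $a,b,t$, consider the harmonic function
\begin{equation}\label{Wdef}
W=\im g-a\theta_1-b\theta_2+\pi t
\end{equation}
on $D^*=\overline D\setminus\{0,1\}$. It is constant on each of the intervals
$$I_-=[1-e^\beta,0),\qquad I_0=(0,1),\qquad I_+=(1,e^\beta],$$
with respective values $\pi(t-a)$, $\pi t$ and $\pi(t-b)$. By \eqref{Rtheta},
\begin{equation}\label{RW}
\cR W=\pi\kappa\,(1-t).
\end{equation}
In particular $W$ never vanishes identically. A \emph{negative} or \emph{positive component} is a connected component of $\{W<0\}$ or $\{W>0\}$ in $D^*$. At a zero of $W$, its leading homogeneous term divides the nearby part of $D$ into \emph{sectors} of alternating signs.

\begin{lemma}\label{signlem}
\begin{enumerate}
\item Different sectors at a zero of $W$ belong to different components.
\item If $t\le1$, every negative component contains one of $I_-,I_0,I_+$. If $t=1$, so does every positive component.
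\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose two negative sectors at $z$ lie in one component. Join them by a path in $D$ on which $W<0$, and close it up through $z$. The resulting Jordan curve encloses a positive sector, which violates the maximum principle. The same argument applies to positive sectors.

(2) Let $O$ be a negative component without real points. Apart from $0$ and $1$, the boundary of $O\cap D$ consists of zeros of $W$ and points of $O\cap\Gamma$. By the maximum principle $O\cap\Gamma$ is nonempty. The function $-W/F$ attains its maximum $m>0$ over this set at some point $z$. Then $V=W+mF$ is nonnegative on $O$ and vanishes at $z$, while $\partial_\nu V(z)=\cR V(z)\ge0$ by \eqref{RW}. Hopf's lemma forces $V\equiv0$. But then $O=D^*$, a contradiction. For $t=1$ we may also apply this to $-W$.
\end{proof}

\subsection{The envelope}

Following the tangent plane method \cite{KP}, we regard $W(z)=0$ as a plane in $(a,b,t)$-space depending on $z$, and take the envelope. Put $Q(z)=z(1-z)g'(z)$. Since $W=\im\big(g-a\log z+b\log(1-z)\big)+\pi t$, the conditions $\nabla W(z)=0$ and $W(z)=0$ read
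\begin{equation}\label{envelope}
a(1-z)+bz=Q(z),\qquad \pi t=a\theta_1+b\theta_2-\im g .
\end{equation}
For nonreal $z$ they determine real numbers $a(z),b(z),t(z)$, with $\xi=a-b=-\im Q/\im z$. As $Q$ is $C^1$ on the closure of $\widehat D$, the functions $a,b$ extend continuously to $\overline D$. For real $z$,
\begin{equation}\label{realab}
a=Q-zQ',\qquad b=Q+(1-z)Q',\qquad \xi=-Q' .
\end{equation}
Because $a(0)=b(1)=0$, the function $t$ is continuous on $\overline D$ too. It equals $0$ on $[0,1]$ and $b$ on $I_+$. By \eqref{RW} it equals $1$ on $\Gamma$.

Differentiating \eqref{envelope} at a nonreal point gives
\begin{equation}\label{differentials}
(1-z)\,da+z\,db=(Q'+\xi)\,dz,\qquad \pi\,dt=\theta_1\,da+\theta_2\,db,
\end{equation}
and the first equation of \eqref{envelope} also gives
\begin{equation}\label{exact}
\ell_2\,da-\ell_1\,db=d\big(a\ell_2-b\ell_1-\re g\big).
\end{equation}
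Write $W_z$ for the function \eqref{Wdef} with the parameters $a(z),b(z),t(z)$, and let $T(z)=(\xi(z),t(z))$. By \eqref{differentials} and $\theta>0$, the map $T$ is a local diffeomorphism at a nonreal $z$ if $Q'+\xi\neq0$, that is, if $W_z$ vanishes there to order exactly two.

\begin{lemma}\label{homeolem}
There is a continuous increasing function $r:[0,1]\to[0,\infty)$, with $r'>0$ and $r''<0$ on $(0,1)$ and $r'(0+)=\infty$, such that $T$ is a homeomorphism
$$\overline D\setminus[0,1]\ \longrightarrow\ \{(\xi,t):\ 0<t\le1,\ |\xi|\le r(t)\}.$$
It is a local analytic diffeomorphism at the points of $D\cup\Gamma$. It maps $\overline\Gamma$ onto the side $t=1$, and $I_\pm$ onto the curves $\xi=\pm r(t)$. For $z\in I_+$ we have $r'(t(z))=1/(z-1)$.
\end{lemma}
\begin{proof}
\emph{The interior.} Let $z\in D$, so that $W_z$ has at least four sectors at $z$. If $t(z)=1$, Lemma~\ref{signlem} gives four components, each containing one of three intervals, which is impossible. As $D$ is connected and $t=0$ on $I_0$, we get $t<1$ in $D$.

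Suppose $t(z)\ge0$. Then $W_z\ge0$ on $I_0$. By Lemma~\ref{signlem} there are exactly two negative sectors at $z$, and they lie in distinct components $O_\pm\supset I_\pm$. So there is a crosscut $C_z$ of $D$ from $I_-$ to $I_+$, passing through $z$ along these sectors, on which $W_z<0$ except at $z$. The region between $C_z$ and the real axis contains a positive sector. By the maximum principle $W_z>0$ on $I_0$, that is, $t(z)>0$. Thus $t$ has no zero in $D$. As $t=1$ on $\Gamma$, we conclude that $0<t<1$ in $D$. The description just given therefore holds at all $z\in D$. In particular $a,b>t$, and $T$ is a local diffeomorphism.

Now let $z,z'\in D$ with $T(z)=T(z')$. Then $W_{z'}=W_z-m\theta$, and we may assume $m\ge0$. If $m>0$, then $W_{z'}<0$ on all of $C_z$, so $I_-$ and $I_+$ lie in the same negative component of $W_{z'}$. This is false, so $m=0$. If $z\ne z'$, join these points by one path in $O_-$ and another in $O_+$. The resulting loop encloses a positive sector, which is impossible. Hence $T$ is injective on $D$.

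\emph{The real intervals.} Let $1<z<e^\beta$. If $Q''(z)=0$, then by \eqref{realab} $W_z$ vanishes at $z$ to order at least four, and has two negative sectors in $D$. But $W_z=0$ on $I_+$ and $W_z\ge0$ on $I_0$, so there is at most one negative component. Hence $Q''\neq0$. Along $I_+$ we have $t'=(1-z)Q''$ and $\xi'=-Q''$, and $t$ goes from $0$ to $1$. So $Q''<0$, and $T(I_+)$ is a graph $\xi=r(t)$ with $r'=1/(z-1)$. Also $r=a-t\ge0$. This gives all the properties of $r$. By symmetry $T(I_-)$ is the graph of $-r$.

\emph{The arc.} Let $z\in\Gamma$, and let $j\ge2$ be the order of vanishing of $W_z$ at $z$. Since $\cR W_z=0$, the leading term has zero normal derivative on the tangent line. It therefore has $j+1$ sectors in $D$. Lemma~\ref{signlem} with $t=1$ gives $j=2$. So $T$ is a local diffeomorphism at $z$, and $\xi$ varies strictly monotonically along $\overline\Gamma$ from $r(1)$ to $-r(1)$.

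Finally, $T(D)$ is a nonempty bounded open subset of the strip $0<t<1$, whose boundary in the strip lies on the curves $\xi=\pm r(t)$. It must be the region between them. So $T$ is a continuous bijection between the stated sets. Its inverse is continuous because each set $\{z\in\overline D:t(z)\ge\ep\}$ is compact.
\end{proof}

Let $z(\xi,t)$ be the inverse of $T$. We extend it to the whole strip $S=\R\times(0,1]$ along the tangents of the two arctic arcs $\xi=\pm r(t)$; compare the treatment of frozen regions in \cite{ADPZ}. For $\xi\ge r(t)$, there is a unique $s\in(0,t]$ with
$$\xi=r(s)+(t-s)\,r'(s),$$
since the right side decreases strictly from $\infty$ to $r(t)$. We set $z(\xi,t)=z(r(s),s)\in I_+$, and $z(-\xi,t)=1-z(\xi,t)$. The extended function is continuous on $S$, and smooth for $|\xi|>r(t)$. Through it we regard $P,\ell_i,\theta_i$ as functions on $S$. By construction,
\begin{equation}\label{Pboundary}
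\begin{gathered}
P(\xi,1)=\beta\ \text{ for }|\xi|\le r(1),\qquad 0\le P(\xi,1)<\beta\ \text{ for }|\xi|>r(1),\\
P(\xi,t)\to0\ \text{ uniformly in $\xi$ as }t\to0 .
\end{gathered}
\end{equation}

Define $v_\beta$ on $S$ as $a+b$ for $|\xi|\le r(t)$, and as $|\xi|+2t$ elsewhere. It is continuous. By \eqref{differentials}, on both parts,
\begin{equation}\label{dv}
\theta\,dv_\beta=(\theta_2-\theta_1)\,d\xi+2\pi\,dt .
\end{equation}
So $v_\beta$ is $C^1$, and $h=v_\beta-2t$ is $1$-Lipschitz in $\xi$ and nondecreasing in $t$. Let $\tau_\beta\in\cT$ be the function associated with $h$ by \eqref{levels}, and let $h_\beta=h(\cdot,1)$ be its profile. Equation \eqref{dv} means that
\begin{equation}\label{gradtau}
\nabla\tau_\beta=\rho\big(z(\xi,\tau_\beta)\big)\qquad\text{on }\{0<\tau_\beta<1\}.
\end{equation}

\begin{thm}\label{curvethm}
The profile $h_\beta$ is even and $C^1$, and equals $|\xi|$ for $|\xi|\ge r(1)$. For $|\xi|<r(1)$ it is analytic with $h_\beta''>0$. In the coordinates $(x,y)$, this arc is the envelope of the lines
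\begin{equation}\label{lines1}
\theta_1(z)\,(x+1)+\theta_2(z)\,(y+1)=\pi F_\beta(z),\qquad z\in\Gamma_\beta .
\end{equation}
\end{thm}
\begin{proof}
The point of the arc with parameter $z\in\Gamma$ is $(x,y)=(a-1,b-1)$. By \eqref{envelope} it lies on the line \eqref{lines1}, and by \eqref{differentials} that line is tangent to the arc. By \eqref{dv} the slope is $h_\beta'=1-2q$. Both $q$ and $\xi$ are analytic coordinates on $\Gamma$, and $q$ decreases from $1$ to $0$ as $\xi$ increases.
\end{proof}

\section{The critical regime}\label{critsec}

\subsection{Optimality of the envelope}

Put $J_\beta=\cE-\beta\cA$. For $\tau\in\cT$ we define, almost everywhere on $\{0<\tau<1\}$,
$$\delta_\tau=P-\tau_a\ell_1-\tau_b\ell_2-\sigma(\nabla\tau),$$
where $P,\ell_1,\ell_2$ are evaluated at $(\xi,\tau(a,b))\in S$. By Lemma~\ref{tangentlem}, $\delta_\tau\ge0$. The next proof is a calibration argument.

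\begin{thm}\label{optimal}
For every $\tau\in\cT$,
\begin{equation}\label{deficit}
J_\beta(\tau_\beta)-J_\beta(\tau)=\iint_{0<\tau<1}\delta_\tau\,da\,db
+\frac12\int_{|\xi|>r(1)}\big(\beta-P(\xi,1)\big)\big(\omega_\tau(\xi)-|\xi|\big)\,d\xi .
\end{equation}
Both terms are nonnegative, and $\tau_\beta$ is the unique maximizer of $J_\beta$ on $\cT$.
\end{thm}
\begin{proof}
We claim that the continuous form $P\,d\xi+(\ell_2-\ell_1)\,dt$ on $S$ is closed. For $|\xi|<r(t)$, equations \eqref{dP} and \eqref{differentials} show that $\pi$ times its differential is
\begin{multline*}
(\theta_1d\ell_1+\theta_2d\ell_2)\wedge(da-db)+(d\ell_2-d\ell_1)\wedge(\theta_1da+\theta_2db)\\
=\theta\,(d\ell_2\wedge da-d\ell_1\wedge db),
\end{multline*}
which vanishes by \eqref{exact}. For $\xi>r(t)$ the form is $\log z\,d\xi+\log\frac z{z-1}\,dt$. It is closed because $z$ is constant along the tangents, which says $z_\xi+(z-1)z_t=0$. The region $\xi<-r(t)$ is symmetric. As the form is continuous across the two smooth arcs, it has a primitive $\psi\in C^1(S)$.

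Choose $R$ with $\tau,\tau_\beta\in\cT_R$, and let $\Pi$ be the rectangle $|\xi|\le R$, $0\le v\le2R+2$. It contains the hexagon, and $\tau=\tau_\beta$ on $\partial\Pi$. For $0<\ep<1$ put $\tau^\ep=\max(\tau,\ep)$ and $\chi(\xi,t)=\int_\ep^t(\ell_1+\ell_2)(\xi,s)\,ds$. Since $\partial_a=\partial_v+\partial_\xi$ and $\partial_b=\partial_v-\partial_\xi$, we have almost everywhere
$$P-\tau^\ep_a\ell_1-\tau^\ep_b\ell_2=\partial_\xi\big[\psi(\xi,\tau^\ep)\big]-\partial_v\big[\chi(\xi,\tau^\ep)\big],$$
with the coefficients on the left evaluated at $(\xi,\tau^\ep)$. The integral of this expression over $\Pi$ depends only on the boundary values, so it is the same for $\tau$ and $\tau_\beta$. The gradient of a Lipschitz function vanishes almost everywhere on a level set. Thus the integral equals
$$\iint_{\ep<\tau<1}\big(\sigma(\nabla\tau)+\delta_\tau\big)+\iint_{\Pi\cap\{\tau=1\}}P(\xi,1)+\iint_{\Pi\cap\{\tau\le\ep\}}P(\xi,\ep),$$
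where the measure is $da\,db=\frac12d\xi\,dv$. As $\ep\to0$, the last term disappears by \eqref{Pboundary}. Moreover $\delta_{\tau_\beta}=0$ by \eqref{gradtau}. We obtain
$$\cE(\tau_\beta)-\cE(\tau)=\iint_{0<\tau<1}\delta_\tau+\frac12\int P(\xi,1)\,(h_\beta-\omega_\tau)\,d\xi .$$
Subtracting $\beta(\cA(\tau_\beta)-\cA(\tau))$ and using \eqref{Pboundary} gives \eqref{deficit}.

If $\tau$ is a maximizer, then $\delta_\tau=0$. By Lemma~\ref{tangentlem}, $\nabla\tau=\rho(z(\xi,\tau))$ almost everywhere on $\{0<\tau<1\}$. This open set lies between two Lipschitz graphs over $\xi$ and is connected. By \eqref{dv}, the locally Lipschitz function $v-v_\beta(\xi,\tau)$ has zero gradient on it. The function vanishes for large $|\xi|$, hence identically. So $\tau$ and $\tau_\beta$ have the same level curves, and $\tau=\tau_\beta$.
\end{proof}

\subsection{Matching the area}

Write $\cA_\beta=\cA(\tau_\beta)$ and $\cE_\beta=\cE(\tau_\beta)$.

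\begin{lemma}\label{arealem}
The map $\beta\mapsto\cA_\beta$ is a decreasing homeomorphism of $(0,\infty)$ onto itself. For $\beta<\beta'$,
\begin{equation}\label{slopes}
\beta\,(\cA_\beta-\cA_{\beta'})<\cE_\beta-\cE_{\beta'}<\beta'\,(\cA_\beta-\cA_{\beta'}).
\end{equation}
\end{lemma}
\begin{proof}
The slopes of $\tau_\beta$ interior to $\Delta$ fill the set $\rho(D_\beta)$, so $\tau_\beta\ne\tau_{\beta'}$. Theorem~\ref{optimal} for $\beta$ and for $\beta'$ gives \eqref{slopes}, and hence $\cA_\beta>\cA_{\beta'}$.

Let $\tau_-$ and $\tau_+$ be the minimum and maximum of $\tau_\beta$ and $\tau_{\beta'}$. Passing to this pair preserves the sum of the entropies and the sum of the areas. Therefore
$$J_\beta(\tau_-)+J_{\beta'}(\tau_+)=J_\beta(\tau_\beta)+J_{\beta'}(\tau_{\beta'})+(\beta'-\beta)\big(\cA_{\beta'}-\cA(\tau_+)\big).$$
The last term is nonnegative, so $\tau_-=\tau_\beta$ by uniqueness. Thus $h_{\beta'}\le h_\beta$.

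If $\beta_j\to\beta$, it follows that all $\tau_{\beta_j}$ lie in one $\cT_R$. We have $J_{\beta_j}(\tau_{\beta_j})\ge J_{\beta_j}(\tau_\beta)\to J_\beta(\tau_\beta)$. Since $\cE$ and $-\cA$ are upper semicontinuous, every limit point maximizes $J_\beta$, so $\tau_{\beta_j}\to\tau_\beta$. The same inequality then forces both $\cE_{\beta_j}\to\cE_\beta$ and $\cA_{\beta_j}\to\cA_\beta$.

It remains to find the range. From $J_\beta(\tau_\beta)\ge J_\beta(\tau_\emptyset)=0$ we get $\beta\cA_\beta\le\cE_\beta\le J_1(\tau_1)+\cA_\beta$. Hence $\cA_\beta\to0$ as $\beta\to\infty$. If $\cA_\beta$ stayed bounded as $\beta\to0$, so would $\cE_\beta$, and $J_\beta(\tau)\le\cE_\beta$ would make $\cE$ bounded on $\cT$. This fails for $h(\xi,t)=\max(|\xi|,L+t)$ with $L\to\infty$.
\end{proof}

For $0<\al<\infty$ we can now define $\beta(\al)$ and the profile $\omega_\al$ by
\begin{equation}\label{omegadef}
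\cA_{\beta(\al)}=\al^{-2},\qquad \omega_\al(\xi)=\al\,h_{\beta(\al)}(\xi/\al).
\end{equation}
This profile has area $1$. By Theorem~\ref{curvethm}, it is the envelope of the lines \eqref{lines} for $\beta=\beta(\al)$.

\subsection{Asymptotic enumeration}

\begin{thm}\label{critthm}
Let $k/\sqrt n\to\al\in(0,\infty)$. Then
\begin{equation}\label{growth}
\frac1n\log M(n,k)\longrightarrow\al^2\cE_{\beta(\al)}=2\al^2\int_\al^\infty\frac{\beta(s)}{s^3}\,ds ,
\end{equation}
and $\bar\omega_\lambda\to\omega_\al$ for every near-maximal sequence.
\end{thm}
\begin{proof}
Let $\beta=\beta(\al)$, so that $n/k^2\to\cA_\beta$. In this proof diagrams are scaled by $1/k$.

\emph{Lower bound.} Fix $R$ with $\tau_\beta\in\cT_R$, and $0<\delta<1$. By Theorem~\ref{ckp}, at least $\exp(k^2(\cE_\beta-o(1)))$ chains in the square have height function within $\delta$ of $\tau_\beta$. Put $j=\lceil(1-\delta)k\rceil$. By \eqref{levels}, for each such chain the profile of $\mu^j$ is at most $h_\beta+2\delta$, so $|\mu^j|\le(\cA_\beta+2R\delta)k^2$. There are at most $4^{Rk(\delta k+1)}$ choices for $\mu^j,\dots,\mu^k$. Hence some partition $\mu$ satisfies
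$$|\mu|\le(\cA_\beta+2R\delta)k^2,\qquad \log\Omega(\mu,k)\ge k^2\big(\cE_\beta-2R\delta-o(1)\big).$$
Apply this with $\lfloor(1-\eta)k\rfloor$ in place of $k$, and with $\delta$ so small that $|\mu|\le n$. Letting $\delta\to0$ and then $\eta\to0$ gives $\liminf k^{-2}\log M(n,k)\ge\cE_\beta$.

\emph{Truncation.} For $1\le m\le\sqrt n$, the number of partitions of size at most $n$ with at most $m$ rows is at most
$$\frac1{m!}\binom{2n}m\le\Big(\frac{2e^2n}{m^2}\Big)^m .$$
Indeed, adding $(m,m-1,\dots,1)$ produces $m$ distinct positive parts with sum at most $2n$. For $\lambda\vdash n$, let $\lambda^R$ be its intersection with the $Rk\times Rk$ square. The rest of $\lambda$ is covered by a piece with at most $m=\lceil n/(Rk)\rceil$ rows and a piece with at most $m$ columns. Recording each $\mu^i$ on these two pieces, we get for large fixed $R$ and large $n$
\begin{equation}\label{trunc}
\log\Omega(\lambda,k)\le\log\Omega(\lambda^R,k)+C_\al\,k^2\,\frac{\log R}R .
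\end{equation}

\emph{Upper bound and shape.} Take a near-maximal sequence. Pass to a subsequence along which the profiles converge to some $\omega$, and $k^{-2}\log\Omega(\lambda,k)$ converges to some $E$. Then $\cA(\omega)\le\cA_\beta$ and $E\ge\cE_\beta$. We must show that $E=\cE_\beta$ and $\omega=h_\beta$.

All limit points of height functions of chains in $\lambda^R$ belong to the compact set $\{\tau\in\cT_R:\omega_\tau\le\omega\}$. Let $\tau^R$ maximize $\cE$ on it. Covering this set by finitely many small balls, we deduce from Theorem~\ref{ckp} and \eqref{trunc} that $\cE(\tau^R)\ge E-C_\al(\log R)/R$. In other words,
$$(E-\cE_\beta)+\beta\big(\cA_\beta-\cA(\tau^R)\big)+\big(J_\beta(\tau_\beta)-J_\beta(\tau^R)\big)\le C_\al\frac{\log R}R .$$
The three terms are nonnegative, so each tends to $0$ as $R\to\infty$. The first gives $E=\cE_\beta$. The second gives $\omega-\omega_{\tau^R}\to0$ in $L^1$. The third, with \eqref{deficit} and \eqref{Pboundary}, then shows that $\omega(\xi)=|\xi|$ for $|\xi|>r(1)$.

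Consequently all the $\tau^R$ lie in one compact set $\cT_{R_0}$. A limit point $\tau$ has $\omega_\tau\le\omega$ and $\cE(\tau)\ge\cE_\beta$. So it maximizes $J_\beta$, and $\tau=\tau_\beta$. Thus $h_\beta\le\omega$, and comparing areas gives $\omega=h_\beta$.

Finally, \eqref{slopes} shows that $\cE_\beta$, as a function of $\cA_\beta$, has derivative $\beta$. There are $e^{O(\sqrt n)}$ partitions of size at most $n$, so $\log M(n,k)=O(k\sqrt n)$ and $\cE_\beta=O(\cA_\beta^{1/2})$. Integrating from area $0$ gives the second expression in \eqref{growth}.
\end{proof}

\section{Short and long chains}\label{extremesec}

\subsection{Short chains}

The next theorem is the statement expected in \cite{CP}, where the case of fixed $k$ is proved. Recall that $c=\pi/\sqrt6$.

\begin{thm}\label{shortthm}
If $k=o(\sqrt n)$, then $\log M(n,k)\sim2ck\sqrt n$, and $\bar\omega_\lambda\to\omega_0$ for every near-maximal sequence.
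\end{thm}
\begin{proof}
\emph{Lower bound.} Assign to a segment with increments $(X,-Y)$, $X,Y\ge0$, the entropy $(X+Y)\log(X+Y)-X\log X-Y\log Y$. Along Vershik's curve the proportions of horizontal and vertical motion are $e^{-cy}$ and $e^{-cx}$. Its entropy is therefore $\int(cy\,|dx|+cx\,|dy|)=2c$. Given $\eta>0$, we can approximate it by a monotone polygonal line between the two axes, with rational vertices, enclosing area less than $1$, and of entropy greater than $2c-\eta$.

Fix an integer $m$ so that the increments $(mX_i,-mY_i)$ of the dilated edges are integral and $\sum_i\log\binom{mX_i+mY_i}{mX_i}\ge m(2c-\eta)$. Put $N=\lfloor\sqrt n/m\rfloor$. Dilate the line by $mN$ and divide each edge into $N$ equal pieces. At least $e^{mN(2c-\eta)}$ lattice paths pass through all the division points.

Let $K$ be an integer, independent of $n$, which bounds the increments of the pieces. Choose any $k$ of these paths. Translate the $j$-th by $(jK,jK)$ and join its ends to the axes by a horizontal and a vertical segment. The resulting diagrams form a chain. The translations add only $O(k\sqrt n)=o(n)$ cells, so for large $n$ all these chains lie in one diagram of size at most $n$. Hence $\log M(n,k)\ge kmN(2c-\eta)$.

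\emph{Upper bound and shape.} We use $\Omega(\lambda,k)\le\Omega(\lambda,1)^k$. Let $f$ be continuous with compact support on $[0,\infty)$, let $|\ep|$ be small, and put $w_i=(c+\ep f(i/\sqrt n))/\sqrt n>0$. Summing over all partitions $\mu$,
$$\Omega(\lambda,1)\le\sum_\mu e^{\sum_iw_i(\lambda_i-\mu_i)}=e^{\sum_iw_i\lambda_i}\prod_{i\ge1}\frac1{1-e^{-(w_1+\dots+w_i)}} .$$
The logarithm of the product, divided by $\sqrt n$, converges to
$$-\int_0^\infty\log\Big(1-e^{-cy-\ep\int_0^yf}\Big)dy=c-\ep\int_0^\infty f(y)x_0(y)\,dy+O(\ep^2),$$
where $x_0(y)=-c^{-1}\log(1-e^{-cy})$ describes Vershik's curve. Thus
$$\frac{\log\Omega(\lambda,k)}{k\sqrt n}\le2c+\ep\Big(\frac1n\sum_if(i/\sqrt n)\lambda_i-\int_0^\infty fx_0\Big)+O(\ep^2)+o(1).$$
Taking $\ep=0$ gives the growth rate. For a near-maximal sequence, small $\ep$ of either sign shows that the bracket tends to $0$. So the monotone functions $\lambda_{\lceil y\sqrt n\rceil}/\sqrt n$ converge weakly to $x_0$. They then converge pointwise for $y>0$, and $\bar\omega_\lambda\to\omega_0$.
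\end{proof}

\subsection{Long chains}

Let $\dim\lambda$ be the number of standard tableaux of shape $\lambda$. Since $\sum_{\lambda\vdash n}(\dim\lambda)^2=n!$, its maximum is at most $\sqrt{n!}$ and at least $\sqrt{n!}\,e^{-O(\sqrt n)}$. We need the theorem of Logan--Shepp and Vershik--Kerov in the following form \cite{LS,VK}: if $\lambda\vdash n$ and $\dim\lambda=\sqrt{n!}\,e^{-o(n)}$, then $\bar\omega_\lambda\to\omega_\infty$.

\begin{thm}\label{longthm}
If $\al_n=k/\sqrt n\to\infty$, then $\log M(n,k)=n(\log\al_n+\frac12)+o(n)$, and $\bar\omega_\lambda\to\omega_\infty$ for every near-maximal sequence.
\end{thm}
\begin{proof}
The number $\Omega(\lambda,k)$ counts the fillings of $\lambda$ by $0,\dots,k$ that increase weakly along rows and columns. The increasing real fillings with entries in $[0,k]$ form a polytope of volume $k^n\dim\lambda/n!$. Taking integer parts gives $\Omega(\lambda,k)\ge k^n\dim\lambda/n!$, and the lower bound follows.

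For the upper bound put $L=\lceil\sqrt{\al_nn}\,\rceil=o(k)$. Let $\mu$ be the intersection of $\lambda$ with the $L\times L$ square, and write $|\mu|=N=n-m$ and $\dim\mu=\sqrt{N!}\,e^{-u}$ with $u\ge0$. Adding $i+j-2$ to the entry in row $i$ and column $j$ makes a filling of $\mu$ strictly increasing. The unit cubes based at these strict fillings are disjoint and consist of increasing real fillings. So $\Omega(\mu,k)\le(k+2L)^N\dim\mu/N!$. Using $N!\ge(N/e)^N$ and $N\log(n/N)\le m$, we find
$$\log\Omega(\mu,k)\le N\log\al_n+\frac n2-u+o(n).$$
The other $m$ cells lie on at most $2n/L$ rows and columns, of lengths $m_i$ say. As $2nk/L\le2n\sqrt{\al_n}$, they can be filled in at most
$$\prod_i\binom{k+m_i}{m_i}\le\binom{\lfloor2nk/L\rfloor+m}m\le\Big(\frac{3en\sqrt{\al_n}}m\Big)^m$$
ways. Altogether,
$$\log\Omega(\lambda,k)\le n\Big(\log\al_n+\frac12\Big)-u+m\log\frac{3en}{m\sqrt{\al_n}}+o(n).$$
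The term involving $m$ is at most $3n/\sqrt{\al_n}=o(n)$, which proves the upper bound. If $m\ge\delta n$, that term divided by $n$ tends to $-\infty$. A near-maximal sequence therefore has $m=o(n)$ and $u=o(n)$. Hence $\bar\omega_\mu\to\omega_\infty$, and so $\bar\omega_\lambda\to\omega_\infty$.
\end{proof}

\section{The crossover}\label{crosssec}

\subsection{Behavior at the endpoints}

We still have to show that different values of $\al$ give different curves. The parameter $\beta$ can in fact be read off where the curve meets the $x$ axis.

\begin{thm}\label{edgethm}
Let $0<\al<\infty$, let $(x_*,0)$ be the endpoint of the arc of $\omega_\al$, and put $d=x_*-x$. There is $K>0$ such that, along the arc, as $d\to0$,
\begin{equation}\label{edge}
y=K\,d^{3/2}+\frac{3K^2}{2\,(1-e^{-\beta(\al)})}\,d^2+o(d^2).
\end{equation}
\end{thm}
\begin{proof}
The form of \eqref{edge} is invariant under dilations, so we work with $h_\beta$, for which $x_*=r(1)$. Let $W=W_{e^\beta}$, whose parameters are $(a,b,t)=(x_*+1,1,1)$. Then $W=0$ on $I_+$, $\cR W=0$ on $\Gamma$, and $\nabla W(e^\beta)=0$. By \eqref{lines1}, if $(x,y)$ is the point of the arc with parameter $z\in\Gamma$, then
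\begin{equation}\label{Wlegendre}
W(z)=\theta_2\,y-\theta_1\,d .
\end{equation}

With $\varphi$ as in Theorem~\ref{bvp}, put $z=\varphi(e^{i\zeta})$, where $\zeta=s+i\eta$. Near $e^\beta$ the domain becomes the quadrant $s,\eta>0$, with $\Gamma$ on $\eta=0$. The function $U=W/F$ solves $\operatorname{div}(F^2\nabla U)=0$, with $U=0$ on $s=0$ and $U_\eta=0$ on $\eta=0$. Extend $U$ to be odd in $s$ and even in $\eta$, and $F$ to be even in both. Then $U$ is a nonzero $C^1$ solution of the same equation near $0$, whose coefficient $F^2$ is positive and Lipschitz. By the Hartman--Wintner theorem \cite{HW}, such a solution is asymptotic to a nonzero homogeneous harmonic polynomial. By symmetry this is a multiple of $\re\zeta^j$ with $j$ odd, and $j\ge3$ because the gradient vanishes. If $j\ge5$, the quadrant contains three sectors. Lemma~\ref{signlem} excludes this, as $W=0$ on $I_+$. So $j=3$.

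The odd extension of $W$ is harmonic in a half-disc $\eta>0$. On its diameter, $f(s)=W_\eta(s,0)=-\tilde\kappa(|s|)W$ is $O(s^4)$. The difference between $W$ and the potential $\pi^{-1}\int\log|1-\zeta/s|\,f(s)\,ds$ has zero normal derivative there, so it is the real part of a real power series in $\zeta$. Subtracting from $\log(1-\zeta/s)$ its Taylor polynomial of degree four shows that the potential is the real part of a real polynomial, up to $O(|\zeta|^{4+\gamma})$. As $W$ is odd in $s$, we obtain
$$W(s,0)=c_1s^3+O(s^{4+\gamma}),\qquad c_1\ne0 .$$
The function $\theta_1=\arg\varphi(e^{is})$ is odd and $C^{2,\gamma}$, so $\theta_1=c_2s+O(s^{2+\gamma})$ with $c_2>0$. Hence $W=c_3\theta_1^3(1+o(\theta_1))$ on $\Gamma$, with $c_3\ne0$.

Let $p=\theta_1/\theta_2$, which is the slope of the convex function $y(d)$, and let $B=1/(1-e^{-\beta})$. Near $e^\beta$,
$$\theta_2=\pi-\arg(z-1)=\pi-B\theta_1+o(\theta_1)=\pi\big(1-Bp+o(p)\big).$$
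By \eqref{Wlegendre}, with $C=-\pi^2c_3$,
$$\min_d\,\big(y(d)-pd\big)=\frac W{\theta_2}=-Cp^3\big(1-2Bp+o(p)\big).$$
The left side is nonpositive, so $C>0$. We invert this Legendre transform. The optimal $p$ is asymptotic to $\sqrt{d/3C}$, and
$$y=\frac2{3\sqrt{3C}}\,d^{3/2}+\frac{2B}{9C}\,d^2+o(d^2).$$
This is \eqref{edge} with $K^2=4/(27C)$.
\end{proof}

\subsection{The family of limit shapes}

\begin{thm}\label{mainthm}
Define $\omega_\al$ by \eqref{omegadef} for $0<\al<\infty$, and by \eqref{classical} for $\al=0,\infty$. Let $n\to\infty$ and $k/\sqrt n\to\al\in[0,\infty]$.
\begin{enumerate}
\item If $\lambda\vdash n$ maximizes the number of $k$-chains of subpartitions, or is merely near-maximal, then $\bar\omega_\lambda\to\omega_\al$ uniformly.
\item The map $\al\mapsto\omega_\al$ is continuous and injective on $[0,\infty]$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) collects Theorems~\ref{critthm}, \ref{shortthm} and \ref{longthm}.

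Let $\al_j\to\al$. By (1) we can choose $n_j\to\infty$ and $k_j$, with $k_j/\sqrt{n_j}\to\al$, so that a maximizer for $(n_j,k_j)$ has profile within $1/j$ of $\omega_{\al_j}$. Applying (1) to this sequence gives $\omega_{\al_j}\to\omega_\al$.

Only $\omega_0$ has an unbounded diagram. For $0<\al<\infty$, the curve determines $\beta(\al)$ by Theorem~\ref{edgethm}, and hence $\al$. Finally, $\omega_\infty$ has the parametrization $x-y=2\cos s$, $y=\frac2\pi(\sin s-s\cos s)$. It gives $y=Kd^{3/2}+\frac32K^2d^2+o(d^2)$ with $K=2/(3\pi)$, which differs from \eqref{edge} for every finite $\beta$.
\end{proof}

\begin{remark}
For $k=o(n)$ the theorem also holds for strict chains. Let $S_j$ count the chains of $j$ distinct subpartitions of $\lambda$. For $j\le k\le n+1$, each of them extends to a strict $k$-chain, so $S_j\le\binom kjS_k$. Hence $S_k\le\Omega(\lambda,k)=\sum_j\binom{k-1}{j-1}S_j\le4^kS_k$, and the maximizers of $S_k$ satisfy \eqref{nearmax}.
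\end{remark}

\section{Conclusion}\label{conclusec}

\subsection{Summary}

The partitions of $n$ with the most $k$-chains of subpartitions have a limit shape which depends only on the limit of $k/\sqrt n$. It is Vershik's curve exactly when $k=o(\sqrt n)$, and the LSVK curve exactly when $k/\sqrt n\to\infty$. In between, the free boundary problem reduces to the linear problem \eqref{Fproblem}. Its solution gives the tangent lines \eqref{lines} of the curve and, through \eqref{omegadef} and \eqref{growth}, the growth rate of the number of chains.

\subsection{Open problems}

We do not know whether $F_\beta$ or $\beta(\al)$ has a closed form. Uniform convergence of profiles does not control the first row of a maximizer. We expect its length to be asymptotic to $x_*\sqrt n$ for $0<\al<\infty$, but have not proved this. Corwin and Parekh also ask about partitions of higher dimension. Our construction does not extend to them, since it relies on the explicit entropy of rhombus tilings.

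\end{document}
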